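# Absorption of right-handed fermionic dark matter: an exact sum rule for electron recoils in Xe atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the absorption rate of a sub-MeV dark matter fermion by atomic electrons from above and below, without an ionization form factor. For a Dirac electron in a local potential, we prove that the charge response obeys an exact sum rule along the absorption kinematics, for every dark matter mass and to all orders in $Z\alpha$. It gives a target-independent ceiling. It also fixes the inclusive response at the free value minus the Pauli-blocked transitions, with an explicit error quadratic in the orbital velocity. For the three outer shells of xenon this error is at most 0.4%, 2.1% and 7.9% of the free value. Further bounds cover all sixteen Dirac vertices and rule out an anticipated relativistic enhancement of the total rate by orders of magnitude. In the right-handed current model, XENONnT data give $\mathcal G_R<0.11$–$0.16$ for masses of 100–150 keV, about an order of magnitude below the recent form-factor limit.

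## I. Introduction

The particle nature of dark matter (DM) is unknown. Neutral fermions with masses of tens to hundreds of keV are candidates motivated by the structure of galactic halos [1]. Their kinetic energy is too small to be seen in elastic scattering. In the absorption process $\chi+e^-\to\nu+e^-$, however, part of their rest mass becomes an electron recoil [2,3]. PandaX-4T and CDEX-10 have searched for this signal [4,5].

Collazo, Argüelles, Shakeri and Civitarese [6] recently studied absorption in the right-handed current model of Ref. [7]. From the one-loop electromagnetic channel in xenon they obtained limits on the coupling $\mathcal G_R$ between $\mathcal O(1)$ and $\mathcal O(10)$. Like Refs. [2,3,8], they multiply a free squared amplitude by a non-relativistic ionization form factor. This procedure comes with no error bound. Relativistic wave functions strongly enhance ionization by scattering [9], and Ref. [2] expected them to raise the total absorption cross section too, by up to several orders of magnitude at MeV momentum transfer.

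Sum rules avoid the need for final-state wave functions. They have been used to bound DM scattering [10–12] and to control binding corrections in high-energy scattering [13]. The usual atomic sum rules [14,15] hold at fixed momentum transfer. They do not apply directly to absorption, where the momentum transfer changes with the deposited energy.

Here we derive a sum rule adapted to absorption. Its form resembles the Adler sum rule [16]. The proof combines the light-front decomposition of the Dirac spinor [17] with spectral averaging, a technique from the theory of random operators [18]. Light-front sum rules for the momentum distribution of a bound Dirac electron were given in Ref. [19]. Ours concerns the full transition rate, including the final-state interaction. To our knowledge, the sum rule and the bounds that follow from it are new.

Section II presents the framework and the bounds, Sec. III applies them to xenon, and Sec. IV concludes. The proofs are in the appendices.

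## II. Physical context and formulae

We set $\hbar=c=1$ and take an unpolarized Dirac fermion $\chi$ of mass $m$ at rest. If the massless neutrino leaves with momentum $-q\hat z$, the target receives momentum $q\hat z$ and energy

$$\omega=m-q. \tag{1}$$

The energy $\omega$ includes the binding energy released when the atom relaxes. For a free electron at rest, $q$ and $\omega$ take the values

$$q_0=\frac{1+a}{2}\,m,\qquad \omega_0=\frac{m^2}{2(m_e+m)},\qquad a\equiv\frac{m_e}{m_e+m}. \tag{2}$$

We treat the electrons as independent particles that fill the lowest levels of

$$H=\vec\alpha\cdot\vec p+\beta m_e+V(\vec r). \tag{3}$$

The potential is real, smooth and bounded, apart from Coulomb singularities with $Z\alpha<1/2$ at finitely many nuclei. No expansion in $V$ is made.

Let $\psi$ be an occupied orbital of energy $E=m_e-E_B$, with $E_B>0$. For a constant Dirac matrix $O$, define the response

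$$S_O(q)=\sum_f\big|\langle f|e^{iqz}O|\psi\rangle\big|^2\,\delta(E_f-E-m+q), \tag{4}$$

where $f$ runs over the whole spectrum of $H$. Physical rates retain only unoccupied final states, with $0<q<m$. We write $S=S_{\mathbb 1}$ for the charge response and $S_T=S_{\alpha_x}+S_{\alpha_y}$ for the transverse one.

### A. Interaction model

The right-handed coupling $\mathcal G_R(g_w/\sqrt2)\,\bar\chi_R\gamma^\mu e_RW_\mu^+$ induces absorption in two ways [7]. Tree-level $W$ exchange gives, after a Fierz transformation,

$$\mathcal L_W=2\sqrt2\,G_F\mathcal G_R\,(\bar\nu_L\chi_R)\,\bar e(1-\gamma_5)e. \tag{5}$$

The electromagnetic channel arises at one loop. We use its gauge-invariant dipole form, $\mathcal L_\gamma=\tfrac12\mu\,\bar\nu_L\sigma^{\rho\sigma}\chi_RF_{\rho\sigma}$.

We also include the vector and scalar benchmarks of Ref. [2], namely $\Lambda^{-2}(\bar\nu_L\gamma^\rho\chi_L)(\bar e\gamma_\rho e)$ and $\Lambda^{-2}(\bar\nu_L\chi_R)(\bar ee)$, and set $\sigma_e=m^2/4\pi\Lambda^4$. Appendix A gives the cross sections per electron of a closed shell:

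$$\frac{d(\sigma v)_V}{dq}=\sigma_e\Big[S+\frac{q^2}{m^2}S_T\Big],\qquad \frac{d(\sigma v)_S}{dq}=\sigma_e\frac{q^2}{m^2}S_\beta, \tag{6}$$

$$\frac{d(\sigma v)_\gamma}{dq}=\alpha\mu^2\Big[S+\frac{q^2S_T}{(m-2q)^2}\Big],\qquad \frac{d(\sigma v)_W}{dq}=\frac{2G_F^2\mathcal G_R^2}{\pi}\,q^2\big[S_\beta+S_{i\beta\gamma_5}\big]. \tag{7}$$

The charge response dominates the recoil peak of both the vector and the electromagnetic channels. The pole at $q=m/2$ describes radiative decay followed by photoabsorption. It was treated by Chen et al. [20], and we do not study it here.

### B. Electron recoil process

Our central result, proved in App. B, is that for every $m>0$, every potential of the above class and every bound orbital,

$$\boxed{\;S(q)\,dq=\frac{q^2}{m^2}\,d\lambda(q),\qquad d\lambda\ge0,\qquad \int_{-\infty}^{\infty}d\lambda=1.\;} \tag{8}$$

Binding and final-state interactions can redistribute the probability measure $\lambda$, but they cannot change its normalization. Physical transitions have $0<q<m$, so

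$$\int_{\rm phys}S\,dq\le1. \tag{9}$$

The charge part of $\sigma v$ per electron is therefore at most $\sigma_e$ for the vector operator and at most $\alpha\mu^2$ for the dipole. This holds for any atom, molecule or piece of condensed matter described by Eq. (3). A free electron gives $q_0^2/m^2$, which tends to 1 as $m/m_e\to0$, so the constant is optimal.

To locate the spectrum we specialize to a central potential with $-Z\alpha/r\le V\le0$ and $Z=54$. From now on, responses are averaged over the orbitals of a closed shell. Define the velocity parameter

$$w=\frac{1.37\,\bar p+E_B}{m_e},\qquad \bar p^{\,2}=\langle \vec p^{\,2}\rangle, \tag{10}$$

using the largest $E_B$ in the shell. For any window $I=\{|\omega-\omega_0|\le\Delta\}$, App. C shows that

$$\lambda(I)\ge1-\epsilon^2,\qquad \epsilon=w\Big(\frac{aq_0}{\Delta}+1-a\Big). \tag{11}$$

### C. Total cross section

Summing over all unoccupied final states gives, for every $m$,

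$$\boxed{\;\int_{\rm phys}S\,dq=\frac{q_0^2}{m^2}(1+\delta)-B,\qquad -3w^2\le\delta\le\tfrac72w^2.\;} \tag{12}$$

Here $B$ is the shell average, over initial orbitals $i$, of the Pauli-blocked strength

$$B_i=\sum_{j\ {\rm occupied},\ 0<q_{ij}<2q_0}\big|\langle j|e^{iq_{ij}z}|i\rangle\big|^2,\qquad q_{ij}=m+E_i-E_j. \tag{13}$$

Equation (12) is the counterpart for absorption of the Waller–Hartree closure formula [14]. It is relativistic, has an explicit error bound and involves only occupied orbitals. The correction $\delta$ contains no term of order $w$ or $E_B/m$, and no Coulomb enhancement factor.

For the other vertices, let $O$ be any of the sixteen unitary Dirac basis matrices and let $m\le2m_e$. Take the upper sign below if $O$ commutes with $\beta$, and the lower sign otherwise. Appendix D proves the ceiling

$$\int_0^m\frac{q^2}{m^2}S_O\,dq\le\frac14(L_\pm+3w)^2. \tag{14}$$

Here $L_-=m/m_e$ and $L_+\le2$, with $L_+=2-m/m_e$ when $m\le2m_e/3$.

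For a window $I$ contained in $0<\omega<m/2$, it also proves

$$\Big(1\pm a-\frac{2\Delta}{m_e}\Big)\sqrt{1-\epsilon_O^2}-3w\;\le\;2\Big(\int_IS_O\,dq\Big)^{1/2}\le\;1\pm a+\frac{2\Delta}{m_e}+3w. \tag{15}$$

One may take $\epsilon_O=\epsilon$ for $O=\mathbb 1$ or $\beta$, and $\epsilon_O=\epsilon+2w+2Z\alpha\bar p/\Delta$ in general. The lower bound requires $\epsilon_O<1$. Both sides approach the free value $1\pm a$ as $w\to0$ and then $\Delta\to0$.

## III. Results

### A. Event rates

Table I lists the atomic inputs. We obtain $\bar p$ from tabulated non-relativistic orbital kinetic energies [21], raised by more than 10% to allow for relativistic contraction. The numbers quoted below depend on these upper estimates, whereas Eqs. (8)–(15) do not.

**Table I.** Xenon inputs and the resulting error bound in Eq. (12).

| Shell | Electrons | $\bar p$ (keV) | $E_B$ (keV) | $w$ | $\frac72w^2$ |
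|---|---|---|---|---|---|
| $n=5$ | 8 | 12 | 0.03 | 0.033 | 0.004 |
| $n=4$ | 18 | 28 | 0.22 | 0.076 | 0.021 |
| $n=3$ | 18 | 55 | 1.2 | 0.15 | 0.079 |
| $n=2$ | 8 | 110 | 5.5 | 0.31 | 0.34 |
| $n=1$ | 2 | 235 | 35 | 0.70 | 1.8 |

Averaged over the atom, $\langle w\rangle=0.152$ and $\langle w^2\rangle=0.042$. At any mass, the inclusive charge response of xenon therefore exceeds that of 54 free electrons by at most 15%.

For the complete operators, Eqs. (9), (12) and (14) give the following ceilings on $\sigma v$ per electron:

- At $m=200$ keV, the ceilings are $1.2\,\sigma_e$ (scalar) and $1.3\,\sigma_e$ (vector).
- For all $m\le2m_e$, they are $1.6\,\sigma_e$ (scalar) and $4.2\,\sigma_e$ (vector).

An enhancement by orders of magnitude over the free rate is thus impossible. The effect found in Ref. [9] occurs far from the free-recoil peak, whereas the line (1) always crosses that peak.

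For event rates we use $\rho_\chi=0.53$ GeV cm$^{-3}$, as in Ref. [6], and $4.59\times10^{27}$ atoms per tonne. For the dipole we take the standard left-right mixing result [22], with the mixing angle replaced by $\mathcal G_R$:

$$\mu=\frac{eG_Fm_e\mathcal G_R}{\sqrt2\,\pi^2}.$$

By Eq. (9), the charge part of the electromagnetic channel yields at most $60\,\mathcal G_R^2\,(100\ {\rm keV}/m)$ events per tonne-year. This is consistent with the $\mathcal O(1)$ reach found in Ref. [6].

At the recoil peak, $W$ exchange is larger by a factor $(\pi q_0/\alpha m_e)^2$, which is $6\times10^3$ at $m=100$ keV. Its rate in a window $I$ satisfies

$$R_I\ge7.7\times10^3\,\mathcal G_R^2\,\frac{m}{100\ {\rm keV}}\,\mathcal N\quad({\rm t\,yr})^{-1},\qquad \mathcal N=\sum_{\rm electrons}\int_I\frac{q^2}{m^2}S_\beta\,dq. \tag{16}$$

### B. Exclusion regions

XENONnT measured an efficiency-corrected rate of $15.8\pm1.3$ events/(t yr keV) between 1 and 30 keV [23]. Its one-sided 90% upper value integrates to 506 events/(t yr). We allow all of these events to be signal and raise the number to 600 to cover efficiency and exposure uncertainties.

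We keep only the shells $n=4,5$ and choose windows inside 3–26 keV. Every final state is then in the continuum, so there is no Pauli blocking. Equation (15) gives

$$\mathcal N\ge\frac{(q_0-\Delta)^2}{4m^2}\sum_{\rm electrons}\Big[\Big(1+a-\frac{2\Delta}{m_e}\Big)\sqrt{1-\epsilon^2}-3w-0.03\Big]^2, \tag{17}$$

where shells with $\epsilon\ge1$ or a negative bracket are omitted.

The extra $0.03$ makes the bound hold even if the dipole interferes destructively. Only its charge part shares a DM spin state with Eq. (5). That part has relative amplitude $\alpha m_e/\pi q<0.015$, so by Eq. (9) it changes the bracket by less than $0.03$.

**Table II.** Lower bounds on the signal and the resulting 90% C.L. limits.

| $m$ (keV) | $\omega_0$ (keV) | $\Delta$ (keV) | $\mathcal N\ge$ | $\mathcal G_R<$ |
|---|---|---|---|---|
| 100 | 8.2 | 5.1 | 3.1 | 0.16 |
| 125 | 12.3 | 9.2 | 5.6 | 0.11 |
| 150 | 17.0 | 8.9 | 3.7 | 0.12 |

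These limits improve on Ref. [6] by about an order of magnitude, with no background subtraction and no continuum wave functions. They are not the strongest constraints on $\mathcal G_R$. The DM lifetime [6,7] and the on-shell photon signal [20] both give tighter ones.

## IV. Conclusions

We have shown that the charge response probed by fermionic absorption is fixed by a probability measure whose normalization is independent of the binding potential. This gives a sharp ceiling for any target described by Eq. (3), and an inclusive formula accurate to second order in the orbital velocity. Related bounds hold for every Dirac vertex. They apply to the benchmark operators used in current searches, and they provide a test for numerical ionization calculations.

The results assume a common local potential. They do not include non-local exchange, electron correlation or radiative corrections. They also bound integrated rates and do not determine the detailed line shape. In particular, they give no useful lower bound on the signal when $\omega_0$ is near or below the detector threshold.

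## Appendix A: Squared four-momentum transfer and cross sections

Equation (1) gives

$$\mathfrak q^2=\omega^2-q^2=m(m-2q). \tag{A1}$$

The expression used in Ref. [6] instead identifies $q$ with the momentum of the outgoing electron. That identification holds only for a free electron initially at rest.

Let $J^\rho$ be the electron transition current and $J^+=J^0+J^z$. For the two DM spin states along $\hat z$, the Weyl spinors give

$$\bar u_\nu P_Ru_\chi=\sqrt{2mq}\,(1,\,0),\qquad \bar u_\nu\gamma^\rho J_\rho P_Lu_\chi=\sqrt{2mq}\,(J^+,\,J^x-iJ^y). \tag{A2}$$

If the electron vertex for spin state $s$ is $\sqrt{2mq}\,O_s$, the golden rule reads

$$\frac{d(\sigma v)}{dq}=\frac{q^2}{4\pi}\sum_sS_{O_s}.$$

Current conservation gives $J^+=(m/q)J^0$.

For the dipole, the Gordon identity turns the vertex into $\mu\,\bar u_\nu(2qJ^+P_R-m\gamma^\rho J_\rho P_L)u_\chi$. Including the factor $e/\mathfrak q^2$, the two amplitudes are, up to phases,

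$$\frac{e\mu J^+}{m},\qquad \frac{e\mu\,(J^x-iJ^y)}{m-2q}.$$

Finally, the reflection $x\to-x$ preserves a closed shell. It reverses $\alpha_x$ and $\gamma_5$ and leaves $\alpha_y$, $\alpha_z$ and $\beta$ unchanged. The $\alpha_x$–$\alpha_y$ and scalar–pseudoscalar interference terms therefore vanish. Equations (6) and (7) follow.

## Appendix B: Proof of the sum rule

Define $P_\pm=(1\pm\alpha_z)/2$ and $f_\pm=P_\pm f$. We call $u$ a *plus vector* if $u=P_+u$. Since $e^{-iqz}He^{iqz}=H+q\alpha_z$,

$$S_O(q)=\langle O\psi|\delta(K_q)|O\psi\rangle,\qquad K_q=H-E-m+2qP_+. \tag{B1}$$

Introduce

$$M=\vec\alpha_\perp\cdot\vec p_\perp+\beta m_e,\qquad U=V+E_B,\qquad D=p_z+U.$$

The operator $M$ exchanges plus and minus vectors. It commutes with $\vec p$ and satisfies $M^2=p_\perp^2+m_e^2$, so $\|M^{-1}\|\le1/m_e$. In components,

$$K_qf_+=(D-m_e-m+2q)f_++Mf_+,\qquad K_qf_-=(U-p_z-m_e-m)f_-+Mf_-. \tag{B2}$$

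We regulate the delta function as $\delta_\gamma(x)=\gamma/[\pi(x^2+\gamma^2)]$.

**Normalization at finite $\gamma$.** For ${\rm Im}\,s\ge0$, the resolvent $R(s)=(K_s+i\gamma)^{-1}$ is analytic and bounded by $1/\gamma$. Let $G(s)=P_+R(s)P_+$. For a plus vector $u$ and $f=R(s)u$,

$${\rm Im}\langle f|u\rangle=\gamma\|f\|^2+2\,{\rm Im}\,s\,\|f_+\|^2.$$

This identity has three consequences:

- $F(s)=-\langle u|G(s)|u\rangle$ has non-negative imaginary part.
- $\|G(s)\|\le1/(2\,{\rm Im}\,s)$.
- $\langle u|G(0)|u\rangle\neq0$ for $u\ne0$, so $G(0)$ has dense range in the plus subspace.

The resolvent identity gives $2sG(s)G(0)=G(0)-G(s)$. Hence $2iy\,G(iy)u\to u$ as $y\to\infty$, first on that range and then for all plus vectors.

The Herglotz theorem [24] states that an analytic $F$ with ${\rm Im}F\ge0$ and $|F|\le C/{\rm Im}\,s$ is the Stieltjes transform of a positive measure of mass $\lim_{y\to\infty}y|F(iy)|$. Here the density of that measure is ${\rm Im}F(q)/\pi=\langle u|\delta_\gamma(K_q)|u\rangle$. Thus

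$$2\int_{-\infty}^\infty\langle u|\delta_\gamma(K_q)|u\rangle\,dq=\|u\|^2. \tag{B3}$$

**Terms that drop out.** For $\phi$ in the domain of $H$,

$$\langle K_q\phi|\delta_\gamma(K_q)|K_q\phi\rangle\le\gamma\|\phi\|^2/\pi. \tag{B4}$$

Such vectors do not contribute on bounded intervals of $q$ as $\gamma\to0$. We write $f\simeq f'$ when $f-f'$ has the form $K_q\phi$.

**Removing the regulator.** For localized vectors, the limit $\gamma\to0$ is the golden-rule sum (4). The uniform bound (B3) extends it to all plus vectors. We must check that no weight escapes to $|q|=\infty$.

Take a smooth minus vector $\phi_-$ with compact support away from the nuclei, and set

$$u=-M^{-1}(U-p_z-m_e-m)\phi_-,\qquad \phi=u+\phi_-.$$

By Eq. (B2), $K_q\phi=2qu+r$, where $r$ is a fixed plus vector. Equations (B3) and (B4) then bound the weight of $u$ at $|q|>L$ by

$$\frac{\|r\|^2}{2L^2}+\frac{2\gamma\|\phi\|^2}{\pi L}.$$

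These vectors $u$ are dense in the plus subspace. Indeed, if $v$ is orthogonal to all of them, then $f=M^{-1}v$ solves $(U-p_z-m_e-m)f=0$. So $|f|$ is constant on almost every line parallel to $\hat z$, and square integrability forces $f=0$. Equation (B3) therefore survives the limit.

For vectors that may depend on $q$, define

$$(f,f')=2\int\langle f|\delta(K_q)|f'\rangle\,dq,\qquad [\![f]\!]^2=(f,f).$$

This form is non-negative, so it obeys the Cauchy–Schwarz and triangle inequalities. By Eq. (B3) and polarization,

$$(u,u')=\langle u|u'\rangle\quad\text{for fixed plus vectors.} \tag{B5}$$

**The sum rule.** The Dirac equation gives $K_q\psi=-m\psi+2q\psi_+$, so

$$\psi\simeq\frac{2q}{m}\psi_+.$$

A bound state has $\langle\alpha_z\rangle=i\langle[H,z]\rangle=0$, so $g=\sqrt2\,\psi_+$ has unit norm. Setting $d\lambda=2\langle g|\delta(K_q)|g\rangle\,dq$ proves Eq. (8).

## Appendix C: Orbital norms and error bounds

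Squared norms and inner products are now shell averages. Parity and isotropy give

$$\|\vec p\,\psi_\pm\|^2=\tfrac12\bar p^{\,2},\qquad \|p_z\psi_\pm\|^2=\tfrac16\bar p^{\,2},\qquad \|p_\perp\psi_\pm\|^2=\tfrac13\bar p^{\,2}.$$

Hardy's inequality gives $\|Vf\|\le2Z\alpha\|\vec pf\|$, and $1/\sqrt3+2Z\alpha<1.37$. The small component $\psi_S=\frac12(1-\beta)\psi$ obeys $\|\psi_S\|\le\bar p/(2m_e-E_B)$, by the Dirac equation and $V\le0$. Hence, for any constant unitary matrix $C$,

$$\frac{\|(p_z-U)\psi_-\|}{m_e},\quad \|DM^{-1}C\psi_\pm\|,\quad \frac{\|p_\perp\psi_\pm\|}{m_e},\quad 2\|P_-\psi_S\|\quad\le\quad\frac{w}{\sqrt2}. \tag{C1}$$

**Location of the spectrum.** Define the plus vectors $\eta=M^{-1}\psi_-$ and $d=\psi_+-m_e\eta$. The Dirac equation reads

$$D\psi_+=m_e\psi_+-M\psi_-,\qquad d=M^{-1}(p_z-U)\psi_-. \tag{C2}$$

By Eq. (C1), both $\|d\|$ and $\|D\eta\|$ are at most $w/\sqrt2$.

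Apply Eq. (B2) to $\Phi=\psi+m\eta$. The minus component cancels exactly. Using $2q_0-m=ma=(1-a)m_e$, we find

$$K_q\Phi=2(q-q_0)\Phi_++m(a\,d+D\eta). \tag{C3}$$

Let $x=(q-q_0)/q_0$ and $h=\sqrt2\,a\,\Phi_+$. Then

$$g=h+k,\qquad k=\sqrt2(1-a)\,d,\qquad xh\simeq t\equiv-\frac{\sqrt2\,a}{1+a}(a\,d+D\eta). \tag{C4}$$

It follows that $\|k\|\le(1-a)w$ and $[\![xh]\!]=\|t\|\le aw$.

Outside $I$ we have $|x|>\Delta/q_0$. The triangle inequality therefore bounds the square root of the weight outside $I$ by $(q_0/\Delta)aw+(1-a)w$. This proves Eq. (11). In the same way,

$$\int\min(1,x^2)\,d\lambda\le\big([\![xh]\!]+\|k\|\big)^2\le w^2. \tag{C5}$$

**Inclusive rate.** Let $\theta$ be the indicator function of $|x|<1$. By Eq. (8), $\int_0^{2q_0}S\,dq=(q_0/m)^2(1+\delta)$, where

$$\delta=\int\theta x^2d\lambda-\int(1-\theta)\,d\lambda+2\int\theta x\,d\lambda. \tag{C6}$$

By Eq. (C5), the first two terms together lie in $[-w^2,w^2]$. For the third, Eqs. (B5) and (C4) give

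$$\int\theta x\,d\lambda=\langle g|t\rangle-\big((1-\theta)g,\,xh\big)+(\theta xg,\,k). \tag{C7}$$

By Cauchy–Schwarz and Eq. (C5), the last two terms are bounded in modulus by $aw^2$ and $(1-a)w^2$. Their sum is at most $w^2$.

It remains to bound $\langle g|t\rangle$. Equation (C2) and $\|\psi_\pm\|^2=1/2$ imply $\langle\psi_+|D\eta\rangle=-\langle\psi_+|d\rangle$. Therefore

$$\langle g|t\rangle=\frac{2a(1-a)}{1+a}\langle\psi_+|d\rangle.$$

Expanding $\|\psi_+-d\|^2=m_e^2\|\eta\|^2$ gives

$$2\,{\rm Re}\langle\psi_+|d\rangle=\|d\|^2+\Big\langle\psi_-\Big|\frac{p_\perp^2}{p_\perp^2+m_e^2}\Big|\psi_-\Big\rangle\in[0,w^2].$$

Thus $0\le{\rm Re}\langle g|t\rangle\le w^2/4$, and $-3w^2\le\delta\le\frac72w^2$.

Final states with $m\le q<2q_0$ lie at or below the initial level, by less than $ma<m_e$. They are therefore occupied bound states, and the negative-energy continuum does not enter. Subtracting all occupied states with $0<q<2q_0$ leaves exactly the physical transitions. This proves Eq. (12).

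## Appendix D: General Dirac vertices

Let $b=1+(m-2q)/m_e$, so that $b(q_0)=a$. Applying Eq. (B2) to $M^{-1}f_-$ converts a minus vector into a plus vector:

$$f_-\simeq(b\,m_e-D)M^{-1}f_-. \tag{D1}$$

We also use the identities

$$m_eM^{-1}=\beta-M^{-1}\vec\alpha_\perp\cdot\vec p_\perp\,\beta,\qquad \psi_-=\beta\psi_++2P_-\psi_S.$$

If $O$ commutes with $\alpha_z$, these give

$$O\psi\simeq(O+b\,\beta O\beta)\psi_++2b\,\beta OP_-\psi_S-bM^{-1}\vec\alpha_\perp\cdot\vec p_\perp\,\beta O\psi_--DM^{-1}O\psi_-.$$

If $O$ anticommutes with $\alpha_z$, they give

$$O\psi\simeq(O\beta+b\,\beta O)\psi_++2OP_-\psi_S-bM^{-1}\vec\alpha_\perp\cdot\vec p_\perp\,\beta O\psi_+-DM^{-1}O\psi_+.$$

In both cases,

$$\sqrt2\,O\psi\simeq(1\pm b)Ng+r_1+r_2+r_3, \tag{D2}$$

where $N=O$ in the first case and $N=O\beta$ in the second. By Eq. (C1), each $r_i$ is a fixed plus vector of norm at most $w$, multiplied by 1 or by $b$.

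**Ceiling.** For $m\le2m_e$ and $0\le q\le m$, we have $(q/m)\max(1,|b|)\le1$. Multiply Eq. (D2) by $q/m$, restrict to this interval and take $[\![\cdot]\!]$. This gives Eq. (14), with $L_\pm=\max\,(q/m)|1\pm b|$.

**Window.** In $I$ we have $|b|\le1$ and $|b-a|\le2\Delta/m_e$. Equation (15) then follows from Eq. (D2), provided the weight of $Ng$ outside $I$ is at most $\epsilon_O^2$. For $O=\mathbb 1$ or $\beta$ we have $N=1$, and this is Eq. (11).

For general $N$, replace $N$ by $NP_++\beta N\beta P_-$. This matrix has the same action on plus vectors and commutes with both $\alpha_z$ and $\beta$. The operator $\tilde N=M^{-1}NM$ is unitary, commutes with $\vec p$ and satisfies $\tilde NM=MN$. Equation (B2) gives

$$K_q(\tilde N\Phi_++N\psi_-)=\tilde NK_q\Phi+[V,\tilde N]\Phi_+.$$

Since $\|\vec p\,h\|\le\bar p$, Hardy's inequality gives $\|[V,\tilde N]h\|\le4Z\alpha\bar p$. Hence

$$[\![(q-q_0)\tilde Nh]\!]\le aq_0w+2Z\alpha\bar p.$$

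Finally,

$$Ng=\tilde Nh+\tilde Nk-(\tilde N-N)g,\qquad \tilde N-N=M^{-1}[N,\vec\alpha_\perp\cdot\vec p_\perp].$$

By Eq. (C1), the last term of $Ng$ has norm at most $2w$. The weight of $Ng$ outside $I$ is therefore at most $(\epsilon+2w+2Z\alpha\bar p/\Delta)^2$, which completes the proof.
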